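\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{S^2_\infty}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Int}{Int}

\title{Loops on Half-Zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that a nontrivial element of a closed hyperbolic $3$-manifold group has either no fixed point on a minimal zipper or exactly one in each of its two trees. We show that the second tree need not be assumed: every nonempty invariant path-connected subset of the sphere at infinity that contains no Jordan curve is one half of a zipper. More generally, for a hyperbolic $3$-manifold of finite volume, every real tree that injects equivariantly into the sphere has short hair and a canonical path-connected dual. We prove a duality for fixed points, and find a necessary and sufficient condition for the dichotomy to hold.
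\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented hyperbolic $3$-manifold, and let $G=\pi_1(M)$ act on the sphere at infinity $\Sph$. If $M$ is closed and fibers over the circle, the trees dual to the stable and unstable laminations appear in $\Sph$ as disjoint invariant sets. Calegari and Loukidou \cite{CL26a} took this picture as a definition. A \emph{zipper} is a pair $Z^\pm$ of disjoint subsets of $\Sph$, each nonempty, path-connected and $G$-invariant. It is \emph{minimal} if neither set can be replaced by a proper subset.

For a minimal zipper of a closed manifold, Kim \cite[Theorem~A]{Kim26} proved the \emph{fixed point dichotomy}: a nontrivial element of $G$ has either no fixed point in $Z^+\cup Z^-$, or exactly one in each of $Z^\pm$. Using Kim's work, Calegari and Loukidou \cite[Theorem~6.32]{CL26b} then showed that the minimal zippers of a closed manifold are in bijection with its pseudo-Anosov flows without perfect fits, up to orbit equivalence.

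Both theorems start from two trees. Single trees were studied, without a group action, by Calegari and Gwynne \cite{CG26}. Their \emph{half-zippers} are the dense, uniquely arcwise connected subsets of the sphere in which every point is a \emph{cut point}, that is, an interior point of an arc of the set. They construct the missing half under an additional hypothesis called \emph{short hair} \cite[Theorem~1.3]{CG26}.

Our first result is that an invariant tree needs no additional hypothesis.

\begin{thmA}[One Tree Suffices]\label{Thm:oneTree}
Let $M$ be a closed hyperbolic $3$-manifold, and let $Z\subset\Sph$ be a nonempty, path-connected, $G$-invariant set containing no Jordan curve. Then there is a unique minimal zipper $Z^\pm$ with $Z^+\subset Z$. The set $Z^+$ consists of all cut points of $Z$, and $Z^-$ is disjoint from $Z$. Each $g\in G\setminus\{1\}$ has either no fixed point in $Z^+\cup Z^-$, or exactly one in each of $Z^\pm$.
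\end{thmA}

Neither half of a zipper contains a Jordan curve, because the other half is connected and dense. So the hypothesis is necessary, and Theorem~\ref{Thm:oneTree} contains Kim's theorem.

\subsection{Cusps and Perfect Fits}
From now on, $M$ is only assumed to have finite volume. Write $\Pi\subset\Sph$ for the set of parabolic fixed points, and $a(g)$, $r(g)$ for the attracting and repelling points of a loxodromic element $g$.

When $M$ has cusps, every nonempty invariant path-connected set contains a Jordan curve (Remark~\ref{Rmk:cusps}), so a wider class of trees is needed. By a \emph{real tree} we mean a nonempty Hausdorff space in which any two distinct points are joined by a unique arc. An \emph{invariant tree} is a real tree $Z$ with a $G$-action by homeomorphisms and a continuous equivariant injection into $\Sph$; compare \cite[Remark~1.5]{CG26}. We identify $Z$ with its image, but arcs, rays, lines and cut points of $Z$ are always those of the real tree. A \emph{hard end} is a point that is not a cut point.

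A \emph{loop at $w\in\Sph$} is a line $\ell$ of $Z$ such that $w\notin\ell$ and both ends of $\ell$ converge to $w$. Thus $\ell\cup\{w\}$ is a Jordan curve. The \emph{dual} of $Z$ is the $G$-invariant set
\[
Z^*=\{w\in\Sph : Z \text{ contains a loop at } w\}.
\]
A non-parabolic point of $Z\cap Z^*$ plays the role of a perfect fit. Our main theorem shows that such points are the only obstruction to the dichotomy.

\begin{thmA}[Fixed Point Duality]\label{Thm:duality}
Let $M$ be a hyperbolic $3$-manifold of finite volume, and let $Z$ be an invariant tree without hard ends. Then $Z^*$ is nonempty and path-connected, $\Pi\subset Z\cap Z^*$, and every loxodromic $g\in G$ satisfies
\[
r(g)\in Z\quad\Longleftrightarrow\quad a(g)\in Z^*.
\]
Moreover, the following are equivalent:
\begin{enumerate}
\item every loxodromic element has either no fixed point in $Z\cup Z^*$, or exactly one in each of $Z$ and $Z^*$;
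\item no loxodromic element has both of its fixed points in $Z$;
\item $Z\cap Z^*=\Pi$.
\end{enumerate}
\end{thmA}

Deleting the hard ends of an invariant tree leaves an invariant tree with the same dual, so excluding them costs no generality.

We also obtain a version for pairs. Two arcs in $\Sph$ \emph{cross} if any two paths sufficiently close to parametrizations of them intersect. Two invariant trees \emph{cross} if an arc of one crosses an arc of the other.

\begin{corA}[Dichotomy in Finite Volume]\label{Cor:pairs}
Let $M$ have finite volume, and let $Z^\pm$ be invariant trees without hard ends that do not cross. Then $r(g)\in Z^+$ if and only if $a(g)\in Z^-$, for every loxodromic $g\in G$. If moreover $Z^+\cap Z^-\subset\Pi$, then $g$ has either no fixed point in $Z^+\cup Z^-$, or exactly one in each of $Z^\pm$.
\end{corA}

The motivating example is the pair of trees of a fibration with punctured fiber, mapped to $\Sph$ by the Cannon--Thurston map \cite{Bow07}. See \cite{MSS26} for the Cannon--Thurston maps of veering triangulations.

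\subsection{Pseudo-Anosov Flows and Periodic Points}
By Theorem~\ref{Thm:oneTree}, the map $(Z^+,Z^-)\mapsto Z^+$ is a bijection from minimal zippers to invariant half-zippers. Composing it with the bijection of \cite[Theorem~6.32]{CL26b} gives the following.

\begin{corA}[Flows from Half-Zippers]\label{Cor:flows}
For a closed hyperbolic $3$-manifold $M$, the $G$-invariant half-zippers in $\Sph$ are in canonical bijection with the orbit equivalence classes of pseudo-Anosov flows on $M$ without perfect fits.
\end{corA}

Kim deduced from the dichotomy that some element fixes a point in each tree \cite[Theorem~B]{Kim26}. We show that every arc of every invariant tree contains a loxodromic fixed point (Proposition~\ref{Prop:closing}). The same proposition gives (2)$\Rightarrow$(3) in Theorem~\ref{Thm:duality}. That implication is an analogue for trees of Fenley's theorem that perfect fits produce freely homotopic closed orbits \cite{Fen16}.

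\subsection{Loops and the Structure of the Proof}
The results above rest on the fact that short hair is automatic.

\begin{thmA}[Invariant Trees Have Short Hair]\label{Thm:shortHair}
Let $M$ have finite volume, and let $Z$ be an invariant tree. For every $\varepsilon>0$ there is a finite subtree $X_\varepsilon\subset Z$ that meets every arc of $Z$ of spherical diameter at least $\varepsilon$.
\end{thmA}

If $M$ is closed and $Z$ is already known to be half of a minimal zipper, this follows from \cite[Theorem~6.32]{CL26b} and \cite[Proposition~1.4]{CG26}. Our proof uses neither these results nor \cite{Kim26}, and it needs no surface subgroups.

The main difficulty is to find loops, since there is no second tree to supply them. In Section~\ref{Sec:loops} we fix a point $b$ of a minimal tree and construct a binary family of translates of a finite subtree. All of these translates pass through $b$, and they descend toward a Cantor set in $\Sph\setminus\{b\}$. Discreteness of $G$ lets us choose a line of descent along which $b$ stays away from the vertices, much as one constructs badly approximable numbers \cite{Sch66}. The two sides of $b$ then follow the descent and land at a common point.

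These loops provide a detour around any one point of the sphere. In Section~\ref{Sec:shortHair} we shrink detours by the convergence action, and obtain in every annulus an essential closed path made of finitely many rays of $Z$ and their landing points. Infinitely many long disjoint arcs would meet two disjoint paths of this kind, creating a cycle in the tree. This proves Theorem~\ref{Thm:shortHair}. Section~\ref{Sec:fixed} treats fixed points, and Section~\ref{Sec:dual} treats the dual.

\section{Topology of Invariant Trees}

\subsection{The action on the sphere}
We regard $G$ as a torsion-free lattice in $\mathrm{PSL}_2(\CC)$. Fix $o\in\HH^3$, and let $d$ be the angular metric on $\Sph$ seen from $o$. Closures and diameters refer to $\Sph$. For sets $K_n\subset\Sph$, we write $K_n\to w$ if each neighborhood of $w$ contains $K_n$ for large $n$. For $g_n\in G$, we write $g_n\to w$ if $g_no\to w$. For $A\subset G$, let $\Lambda(A)$ be the set of accumulation points of $Ao$ in $\Sph$. We use the following standard facts.

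\begin{itemize}
\item[(K1)] We have $\Lambda(G)=\Sph$, every orbit in $\Sph$ is dense, and $\Pi$ is countable. The stabilizer of a point of $\Pi$ is parabolic of rank two. Every other point stabilizer is trivial or generated by a loxodromic element.
\item[(K2)] If $g_n\to w$ and $g_n^{-1}\to b$, then $g_nK\to w$ for every compact $K\subset\Sph\setminus\{b\}$.
\item[(K3)] There is an invariant family of open horoballs, one at each point of $\Pi$, which have disjoint closures and miss $o$, and on whose complement $G$ acts cocompactly.
\item[(K4)] Every $x\notin\Pi$ is conical \cite{BM74}: there are $g_n\in G$ and points $b\ne c$ such that $g_n^{-1}\to x$, $g_n\to b$ and $g_nx\to c$.
\end{itemize}

The next lemma is proved in Appendix~\ref{App:standard}.

\begin{lem}[Interfaces]\label{Lem:interface}
There is a finite symmetric generating set $\Sigma\ni1$ of $G$ with the following property. For $A\subset G$, put $\partial A=\{g\in A: g\Sigma\not\subset A\}$. Then every connected subset of $\Sph$ that meets both $\Lambda(A)$ and $\Lambda(G\setminus A)$ meets $\Lambda(\partial A)$.
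\end{lem}

\subsection{Subtrees and branches}
Let $Z$ be an invariant tree. We write $[x,y]$ for the arc from $x$ to $y$, with $[x,x]=\{x\}$. A \emph{subtree} is a subset that contains $[x,y]$ whenever it contains $x$ and $y$. The union of two intersecting subtrees is a subtree. The convex hull of a finite set is a \emph{finite subtree}; it is a finite simplicial tree embedded in $\Sph$. The \emph{branches} at $x$ are the maximal subtrees of $Z\setminus\{x\}$. Two arcs from $x$ into the same branch share an initial arc.

Subtrees have the Helly property: finitely many pairwise intersecting subtrees have a common point. Applying this to $Y_1$, $Y_2$ and $Y_3\cup Y_4$ gives:
\begin{itemize}
\item[(Q)] If $Y_1,\dots,Y_4$ are subtrees and $Y_i$ meets $Y_{i+1}$ for all $i\in\ZZ/4\ZZ$, then $Y_1$ meets $Y_3$ or $Y_2$ meets $Y_4$.
\end{itemize}

A subtree $Y$ is \emph{arc-closed} if its intersection with each arc is compact. If $Y$ is also nonempty, every $x\in Z$ has a \emph{projection} $\pi_Y(x)\in Y$, which lies on $[x,y]$ for all $y\in Y$. If $\pi_Y(x)\ne\pi_Y(x')$, then $[x,x']$ contains both projections. In particular, a nonempty subtree disjoint from $Y$ projects to one point.

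\subsection{Landing rays}
A \emph{ray} or \emph{line} of $Z$ is the image of a continuous injection of $[0,\infty)$ or $\RR$ into the real tree. A ray \emph{lands} at $w\in\Sph$ if its tails converge to $w$.

\begin{lem}[Forming a loop]\label{Lem:forming}
Let $B\ne B'$ be branches at $b$, and let $u_n\in B$ and $v_n\in B'$. Suppose that $[u_n,u_{n+1}]\to w$ and $[v_n,v_{n+1}]\to w$, where $w\ne b$. Then there is a loop at $w$ that passes through $b$ and meets $B$ and $B'$.
\end{lem}

\begin{proof}
By symmetry, it is enough to find a ray from $b$ into $B$ that misses $w$ and lands at $w$. If $w\in B$, take $[b,w)$. Otherwise, consider the nested subtrees $Y_n=\bigcup_{k\ge n}[u_k,u_{k+1}]$ of $B$, which converge to $w$. The arc $[b,u_n]$ misses $w$, so it meets only finitely many of the arcs $[u_k,u_{k+1}]$. It therefore has a first point $p_n$ in $Y_n$, and $p_n\in[b,y]$ for every $y\in Y_n$. The arcs $[b,p_n]$ increase and $[p_n,p_{n+1}]\subset Y_n$, so their union is the required ray.
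\end{proof}

\subsection{Minimal trees}
An invariant tree is \emph{minimal} if it has no proper nonempty invariant subtree. For zippers, the existence of minimal subtrees is due to Calegari and Loukidou \cite{CL26a}.

\begin{lem}[The minimal subtree]\label{Lem:minimal}
An invariant tree $Z$ has a smallest nonempty arc-closed invariant subtree $Z_1$. The set $Z_0$ of cut points of $Z_1$ is the smallest nonempty invariant subtree of $Z$. In particular, a minimal tree has no hard ends.
\end{lem}

\begin{proof}
Fix $x_0\in Z$, and let $X$ be the convex hull of $\Sigma x_0$. Let $Y,Y'$ be nonempty arc-closed invariant subtrees. They intersect, since otherwise $G$ would fix the point $\pi_Y(Y')$. Also, some $s\in\Sigma$ moves $\pi_Y(x_0)$, so $\pi_Y(x_0)\in[x_0,sx_0]\subset X$. By the Helly property and the compactness of $X$, the intersection $Z_1$ of all such subtrees is nonempty. It is not a point, so $Z_0$ is a nonempty invariant subtree without hard ends.

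Now let $Y$ be any nonempty invariant subtree. Let $Y'$ be the set of $p\in Z$ such that $[y,p)\subset Y$ for some $y\in Y$. Then $(p,q)\subset Y$ for all $p,q\in Y'$, so $Y'$ is an arc-closed invariant subtree. Hence $Z_1\subset Y'$ and $Z_0\subset Y$.
\end{proof}

The next lemma adapts the flipping lemma of Caprace and Sageev \cite{CS11}. Its proof also uses the observation of \cite{CL26a} that invariant rays land.

\begin{lem}[Flipping]\label{Lem:flip}
Let $Z$ be minimal, and let $B$ be a branch. Then $B\cup kB=Z$ for some $k\in G$. Consequently, $\Lambda(\{g: gx_0\in B\})$ is infinite for every $x_0\in Z$.
\end{lem}

\begin{proof}
Suppose there is no such $k$. Then the translates of the arc-closed subtree $Y=Z\setminus B$ intersect pairwise. Enumerate $G=\{g_1,g_2,\dots\}$, and put $Y_n=g_1Y\cap\dots\cap g_nY$. Each $Y_n$ is nonempty, while $\bigcap_nY_n=\varnothing$ by minimality. So each arc misses $Y_n$ for large $n$. Fix $x\in Z$ and put $p_n=\pi_{Y_n}(x)$. The arcs $[x,p_n]$ increase to a ray $\rho$.

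Let $g\in G$. For large $n$ we have $\pi_{Y_n}(gx)=p_n$. Since $gY_m\subset Y_n$ for large $m$, the ray $g\rho$ meets $Y_n$. Thus the arcs $[gx,p_n]$, for large $n$, are increasing initial arcs of $g\rho$. They exhaust $g\rho$, because no arc meets every $Y_n$. Hence $\rho$ and $g\rho$ have a common tail.

Suppose $g$ is loxodromic. A sufficiently small tail of $\rho$ contains no fixed point of $g$, so some $h\in\{g,g^{-1}\}$ moves every point of that tail forward. For $y$ in this tail, the arcs $h^n[y,hy]$, $n\geq 0$, cover a tail of $\rho$, since a limit of $h^ny$ along $\rho$ would be fixed by $h$. So $\rho$ lands at $a(h)$. Thus all loxodromic elements of $G$ share a fixed point, which is absurd.

Finally, $A=\{g: gx_0\in B\}$ satisfies $A\cup kA=G$, so $\Lambda(A)\cup k\Lambda(A)=\Sph$.
\end{proof}

\section{Loops}\label{Sec:loops}

In this section $Z$ is a minimal invariant tree. Fix $x_0\in Z$, and let $X$ be the convex hull of $\Sigma x_0$. For $Y\subset Z$, write $A(Y)=\{g\in G: gx_0\in Y\}$. Our goal is the following.

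\begin{prop}[Loops exist]\label{Prop:loops}
Let $b\in Z$, and write $Z\setminus\{b\}=P\sqcup Q$, where $P$ and $Q$ are nonempty unions of branches at $b$. Then some loop passes through $b$ and meets both $P$ and $Q$.
\end{prop}

\subsection{Shadows}
For $\theta\in(0,\pi)$, $x\in\Sph$ and $g\in G$, define the \emph{shadow}
\[
D_\theta(x,g)=\{z\in\Sph : d(g^{-1}z,g^{-1}x)\ge\theta\}.
\]
It is a closed round disk that depends continuously on $x$, and $hD_\theta(x,g)=D_\theta(hx,hg)$.

By \emph{$x$-coordinates} we mean an upper half-space model with $x=\infty$. Such coordinates are unique up to similarity. If $go=(z,t)$ in these coordinates, then $D_\theta(x,g)\subset\CC$ has center $z$ and radius $t\cot(\theta/2)$. Hence, for $w\ne x$,
\begin{equation}\label{Eq:shadow}
g_n\to w\quad\Longleftrightarrow\quad D_\theta(x,g_n)\to w.
\end{equation}
Given $\theta$, we call $x$-coordinates \emph{normalized} if $D_\theta(x,1)$ is the unit disk.

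\begin{lem}[Sparsity]\label{Lem:sparse}
Given $\theta\in(0,\pi)$, $\mu>0$ and a finite set $V\subset\Sph$, there is $\kappa>0$ with the following property. Let $x\in\Sph$ and $k,k'\in G$. Suppose that, in normalized $x$-coordinates, $D_\theta(x,k)$ and $D_\theta(x,k')$ have radii at most $\kappa$ and are at distance at least $\mu$. Then $k^{-1}x$ and $k'^{-1}x$ do not both lie in $V$.
\end{lem}

\begin{proof}
Suppose that $v=k^{-1}x$ and $v'=k'^{-1}x$ lie in $V$. It is enough to bound $\kappa$ from below in terms of $\theta,\mu,v,v'$. Apply $k^{-1}$, and work in fixed $v$-coordinates. The shadows of $1,k,k'$ become $D_\theta(v,k^{-1})$, $D_\theta(v,1)$, $D_\theta(v,l)$, where $l=k^{-1}k'$ sends $v'$ to $v$.

If $v\in\Pi$, the heights of the points of $Go$ are bounded above, by (K3). The height of $k^{-1}o$ is at least $\kappa^{-1}$ times that of $o$. This bounds $\kappa$ from below.

If $v\notin\Pi$, then $\Stab(v)$ acts on $\CC$ by similarities with a common fixed point $z_0$. The elements sending $v'$ to $v$ form one coset $\Stab(v)l_0$. So there is a constant $C$, independent of $l$, such that each of $D_\theta(v,1)$ and $D_\theta(v,l)$ lies within $C$ times its own radius of $z_0$. Comparing the distance between these disks with their radii gives $\mu\le2C\kappa$.
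\end{proof}

\subsection{Binary descent}
A \emph{vertex set} for a finite tree is a finite subset containing its endpoints and branch points. It divides the tree into closed \emph{edges}.

\begin{lem}[Two ways to descend]\label{Lem:descent}
There are $\theta\in(0,\pi)$, $\lambda\in(0,1)$, a vertex set $V\supset\Sigma x_0$ for $X$, and elements $h_0(J),h_1(J)\in G$ for each edge $J$, such that:
\begin{enumerate}
\item $J\subset h_i(J)X$ for $i=0,1$;
\item for every $x\in J$, in normalized $x$-coordinates, the two disks $D_\theta(x,h_i(J))$ lie in the unit disk, have radii at most $\lambda$, and are at distance at least $1-\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Z$ has no hard ends, each endpoint $u$ of $X$ has a branch $B_u$ disjoint from $X$. The set $\Lambda(A(B_u))$ is infinite by Lemma~\ref{Lem:flip}. For each pair $u\neq v$ of endpoints, choose three disjoint Jordan arcs in $\Sph$, each joining $\Lambda(A(B_u))$ to $\Lambda(A(B_v))$. Choose $\theta$ so that the arcs in each of these finitely many triples are at mutual distance greater than $2\theta$.

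Let $x\in X$, and let $B$ be a branch at $x$ that meets $X$. There are endpoints $u\in B$ and $v\notin B$ of $X$. Then $B_u\subset B$ and $B_v\cap B=\varnothing$. By Lemma~\ref{Lem:interface}, each of the three arcs chosen for $u,v$ meets $\Lambda(\partial A(B))$. At most one of them comes within distance $\theta$ of $x$. So $\Lambda(\partial A(B))$ has two distinct points in the interior of $D_\theta(x,1)$. By \eqref{Eq:shadow}, there are $h_0,h_1\in\partial A(B)$ such that
\begin{equation}\label{Eq:nested}
D_\theta(x,h_0)\text{ and }D_\theta(x,h_1)\text{ are disjoint and lie in the interior of }D_\theta(x,1).
\end{equation}
Each subtree $h_iX$ meets both $B$ and its complement, so it contains an arc from $x$ into $B$. Condition \eqref{Eq:nested} is open in $x$. Hence there is an arc $[x,y]\subset X\cap h_0X\cap h_1X$, with $y\in B$, at every point of which \eqref{Eq:nested} holds.

For fixed $x$, the finitely many arcs obtained in this way cover a neighborhood of $x$ in $X$. By compactness, finitely many such arcs cover $X$. Let $V$ be a vertex set containing $\Sigma x_0$ and the endpoints of these arcs. Each edge lies in one of the arcs and inherits its elements $h_0,h_1$. The constant $\lambda$ exists because the edges are compact and finite in number.
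\end{proof}

\subsection{Avoiding the vertices}

\begin{proof}[Proof of Proposition~\ref{Prop:loops}]
We use the data of Lemma~\ref{Lem:descent}, and write $D=D_\theta$.

\smallskip\noindent\emph{Step 1: a starting point.}
The set $E=\{g\in G: g^{-1}b\in V\}$ is a finite union of cosets $\Stab(b)g$, so $\Lambda(E)$ has at most two points. The complement of $\Lambda(E)\cup\{b\}$ is connected. By Lemma~\ref{Lem:flip}, it meets both $\Lambda(A(P))$ and $\Lambda(A(Q))$. By Lemma~\ref{Lem:interface}, it contains a point $w_0\in\Lambda(\partial A(P))$. By \eqref{Eq:shadow}, some neighborhood $W$ of $w_0$ contains no shadow $D(b,g)$ with $g\in E$, and there is $g_\varnothing\in\partial A(P)$ with $D(b,g_\varnothing)\subset W$.

Since $g_\varnothing\notin E$, the set $g_\varnothing\Sigma x_0$ misses $b$, and so it meets both $P$ and $Q$. Hence $g_\varnothing^{-1}b\in X\setminus V$, and $g_\varnothing X$ meets exactly two branches at $b$, say $B\subset P$ and $B'\subset Q$.

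\smallskip\noindent\emph{Step 2: the binary family.}
For each finite word $\omega$ in $\{0,1\}$ we define $g_\omega\in G$ so that
\[
D(b,g_\omega)\subset W\quad\text{and}\quad x_\omega:=g_\omega^{-1}b\in X\setminus V.
\]
Given $g_\omega$, let $J_\omega$ be the edge containing $x_\omega$, and set $g_{\omega i}=g_\omega h_i(J_\omega)$. Lemma~\ref{Lem:descent} gives
\[
b\in g_\omega J_\omega\subset g_{\omega i}X\quad\text{and}\quad D(b,g_{\omega i})\subset D(b,g_\omega)\subset W.
\]
In particular $g_{\omega i}\notin E$, so the induction continues. Each tree $g_\omega X$ meets exactly two branches at $b$. By the first inclusion, these are always $B$ and $B'$.

\smallskip\noindent\emph{Step 3: a descent that avoids the vertices.}
Take $\kappa$ from Lemma~\ref{Lem:sparse} with $\mu=1-\lambda$, and choose $m\ge1$ with $\lambda^m\le\kappa$. Let $F$ be the finite set of products of $m$ elements of the form $h_i(J)$. For $k,k'\in F$, the points $x$ satisfying the hypothesis of Lemma~\ref{Lem:sparse} form a compact set, on which the continuous function
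\[
\max\{d(k^{-1}x,V),\ d(k'^{-1}x,V)\}
\]
is positive. Choose $\varepsilon>0$ smaller than all these functions on these sets, and smaller than $d(x_\omega,V)$ for every word $\omega$ of length less than $m$.

Call $\omega$ \emph{bad} if $d(x_\omega,V)<\varepsilon$. If $\sigma,\tau$ have length $m-1$, then $\omega0\sigma$ and $\omega1\tau$ are not both bad. Indeed, by Lemma~\ref{Lem:descent}(2), the hypothesis of Lemma~\ref{Lem:sparse} holds for
\[
x=x_\omega,\qquad k=g_\omega^{-1}g_{\omega0\sigma},\qquad k'=g_\omega^{-1}g_{\omega1\tau}.
\]
Call $\omega$ \emph{clear} if no word $\omega\sigma$ with $0\le|\sigma|<m$ is bad. The empty word is clear. If $\omega$ is clear, then by what we just proved, $\omega0$ or $\omega1$ is clear. So there is an infinite word all of whose prefixes $\omega_n$ are clear, and in particular not bad.

\smallskip\noindent\emph{Step 4: landing.}
Write $f_n=g_{\omega_n}$ and $y_n=f_n^{-1}b$. The disks $D(b,f_n)$ are nested, and their radii in $b$-coordinates decrease geometrically. So they converge to a point $w\ne b$, and $f_n\to w$ by \eqref{Eq:shadow}. Write $f_nJ_{\omega_n}=[u_n,v_n]$ with $u_n\in B$ and $v_n\in B'$.

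Put $h=f_n^{-1}f_{n+1}$, and subdivide $hX$ by the vertex set $(V\cup hV)\cap hX$. The endpoints of $f_n^{-1}[u_n,u_{n+1}]$ are vertices of this subdivision. So this set is a vertex or a union of edges, and it misses $y_n$ because $[u_n,u_{n+1}]\subset B$. By Step~3, the point $y_n$ lies in the compact set
\[
\{y\in hX : d(y,V)\ge\varepsilon,\ d(h^{-1}y,V)\ge\varepsilon\},
\]
which contains no vertex. Each point of this compact set is at distance at least some $\theta'\in(0,\pi)$ from all vertices, and from all edges that do not contain it. There are finitely many possibilities for $h$, so one $\theta'$ works for all $n$. Therefore
\[
[u_n,u_{n+1}]\subset D_{\theta'}(b,f_n),
\]
and these disks converge to $w$ by \eqref{Eq:shadow}. In the same way, $[v_n,v_{n+1}]\to w$. Lemma~\ref{Lem:forming} now gives the loop.
\end{proof}

\section{Short Hair}\label{Sec:shortHair}

\subsection{Chains}
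In this subsection $Z$ is minimal. A \emph{link} is a landing ray of $Z$ together with its landing point. In particular, every arc of $Z$ is a link. A \emph{chain} is a connected union of finitely many links. Chains are compact and path-connected, and $G$ permutes them.

\begin{lem}[Detours]\label{Lem:detour}
For every $b\in\Sph$, any two points $u,v\in Z\setminus\{b\}$ lie in a chain that misses $b$.
\end{lem}

\begin{proof}
This is clear if $b\notin Z$. Otherwise, let $P$ be the set of points of $Z$ that lie with $u$ in a chain missing $b$. It is a nonempty union of branches at $b$. If $P\ne Z\setminus\{b\}$, Proposition~\ref{Prop:loops} gives a loop $\ell$ through $b$, at some point $w$, with one half in $P$ and the other outside $P$. Deleting from $\ell\cup\{w\}$ a small open subarc about $b$ leaves a chain that misses $b$ and meets both halves. This contradicts the definition of $P$.
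\end{proof}

\begin{prop}[Chains cross every domain]\label{Prop:crossing}
Let $R\subset\Sph$ be connected and open, and let $U,U'\subset R$ be nonempty and open. Then some chain contained in $R$ meets both $U$ and $U'$.
\end{prop}

\begin{proof}
Let $C$ be the union of $U$ and all chains in $R$ that meet $U$. If $U\cap U'\neq\varnothing$, a small arc of $Z$ will do. So if the statement fails, then $C\cap U'=\varnothing$.

Fix a set $\Theta\subset Z$ of three points. Let $A$ be the set of $g\in G$ such that at least two points of $g\Theta$ lie in $C$. If $g_n\to w$, then by (K2), along a subsequence, at least two points of $g_n\Theta$ converge to $w$. Hence $U\subset\Lambda(A)$ and $U'\subset\Lambda(G\setminus A)$. By Lemma~\ref{Lem:interface}, there are $w\in R$, $s\in\Sigma$ and $g_n\to w$ with $g_n\in A$ and $g_ns\notin A$. We may assume that $g_n^{-1}$ converges to a point $b$.

Each $g_n$ sends two points of $\Theta$ into $C$, and two points of $s\Theta$ out of $C$. So, along a further subsequence, there are $u\in\Theta\setminus\{b\}$ and $v\in s\Theta\setminus\{b\}$ with $g_nu\in C$ and $g_nv\notin C$ for all $n$. By Lemma~\ref{Lem:detour}, some chain $K$ contains $u,v$ and misses $b$. For large $n$ the chain $g_nK$ lies in $R$, by (K2). It meets $C$, so it is contained in $C$. This contradicts $g_nv\notin C$.
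\end{proof}

\begin{cor}[Blocking an annulus]\label{Cor:blocking}
Every round open annulus $N\subset\Sph$ contains finitely many links whose union meets every path between the two components of $\Sph\setminus N$.
\end{cor}

\begin{proof}
We use the four-rectangle construction familiar from percolation theory. Identify $N$ topologically with $\{(s,t)\in\RR^2: 1<\max(|s|,|t|)<5\}$. By Proposition~\ref{Prop:crossing}, the rectangle $(-4,4)\times(2,3)$ contains a chain that meets both $\{s<-3\}$ and $\{s>3\}$. Choose such chains also in the three rotations of this rectangle by right angles. Consecutive chains intersect in a corner square. So their union contains a closed path that winds once around $N$.
\end{proof}

\subsection{Long arcs}
From now on, $Z$ is an arbitrary invariant tree unless we say otherwise.

\begin{proof}[Proof of Theorem~\ref{Thm:shortHair}]
Suppose that no finite subtree works for some $\varepsilon$. Then we can choose inductively arcs $\alpha_1,\alpha_2,\dots$ of $Z$ of diameter at least $\varepsilon$, each disjoint from the convex hull of the previous ones. Along a subsequence, points of $\alpha_n$ converge to each of two distinct points $z,z'$. Choose disjoint round annuli $N,N'$ whose closures separate $z$ from $z'$.

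Apply Corollary~\ref{Cor:blocking} to the minimal subtree $Z_0$. Each of $N,N'$ contains finitely many links whose union meets $\alpha_n$ for all large $n$. The landing point of a link lies on at most one $\alpha_n$. So there are rays $\rho\subset N$ and $\rho'\subset N'$ of $Z$, and indices $m\ne n$, such that both rays meet both $\alpha_m$ and $\alpha_n$. The subtrees $\alpha_m,\rho,\alpha_n,\rho'$ contradict (Q).
\end{proof}

A subtree disjoint from $X_\varepsilon$ has diameter at most $\varepsilon$. We record two consequences.

\begin{cor}[Small pieces]\label{Cor:pieces}
Let $\varepsilon>0$.
\begin{enumerate}
\item At each point of $Z$, only finitely many branches have diameter greater than $\varepsilon$.
\item Every subtree of $Z$ is a finite union of subtrees of diameter at most $3\varepsilon$.
\end{enumerate}
In particular, every ray of $Z$ lands.
\end{cor}

\begin{proof}
Only finitely many branches at a point meet $X_\varepsilon$, which gives (1). Cover $X_\varepsilon$ by finitely many subtrees of diameter at most $\varepsilon$. Their preimages under $\pi_{X_\varepsilon}$ are subtrees of diameter at most $3\varepsilon$ that cover $Z$. Intersecting these with a given subtree proves (2). If that subtree is a ray, one of the pieces contains a tail.
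\end{proof}

\begin{lem}[Long arcs overlap]\label{Lem:overlap}
Let $x_n\in[u_n,v_n]\subset Z$. Suppose that $x_n\to c\in\Sph$, and that $u_n$ and $v_n$ stay outside a neighborhood of $c$. Then $c\in Z$. Moreover, there are arbitrarily small arcs $\sigma$ of $Z$ with $c\in\Int\sigma$ such that, along a subsequence,
\[
x_n\in\Int\sigma\quad\text{and}\quad\sigma\subset[u_n,v_n].
\]
\end{lem}

\begin{proof}
Choose $\varepsilon$ with $d(u_n,c),d(v_n,c)\ge2\varepsilon$. For large $n$, both $[u_n,x_n]$ and $[x_n,v_n]$ meet $X_\varepsilon$. So $[u_n,v_n]\cap X_\varepsilon$ is an arc $[u_n',v_n']$ containing $x_n$, with $d(u_n,u_n'),d(v_n,v_n')\le\varepsilon$. Pass to a subsequence so that $u_n'\to u$ and $v_n'\to v$ in $X_\varepsilon$. Then $u,v\ne c$. Since $X_\varepsilon$ is a finite tree, $[u_n',u]\to u$ and $[v,v_n']\to v$. Outside these two shrinking sets, $[u_n',v_n']$ and $[u,v]$ coincide. Hence $x_n\in[u,v]$ for large $n$, and $c\in(u,v)$. Any arc $\sigma\subset(u,v)$ with $c\in\Int\sigma$ works for large $n$.
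\end{proof}

\section{Fixed Points}\label{Sec:fixed}

\subsection{A closing lemma}

\begin{prop}[Closing]\label{Prop:closing}
Let $\alpha$ be an arc of an invariant tree $Z$, and let $x\in\Int\alpha\setminus\Pi$. Then some loxodromic $h\in G$ fixes a point of $\alpha$. If $x\in Z^*$, then $h$ can be chosen with both fixed points in $Z$.
\end{prop}

\begin{proof}
Take $g_n$ and $b\ne c$ as in (K4), and fix disjoint neighborhoods $U_b$ and $U_c$ of $b$ and $c$. The endpoints of $g_n\alpha$ converge to $b$, and $g_nx\to c$. By Lemma~\ref{Lem:overlap}, after passing to a subsequence, there is an arc $\sigma\subset U_c$ such that
\[
g_nx\in\Int\sigma\quad\text{and}\quad\sigma\subset g_n\alpha\qquad\text{for all }n.
\]
If $x\in Z^*$, let $\ell$ be a loop at $x$, and fix $y\in\ell$. Then $g_ny\to b$, and the line $g_n\ell$ has a subarc through $g_ny$ with both endpoints within $1/n$ of $g_nx$. After passing to a further subsequence, Lemma~\ref{Lem:overlap} gives an arc $\tau\subset U_b$ with $b\in\Int\tau$ such that
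\[
g_ny\in\tau\subset g_n\ell\qquad\text{for all }n.
\]

Put $h_n=g_n^{-1}g_1$ and $\sigma'=g_1^{-1}\sigma\subset\alpha$. By (K2), $h_n$ converges to $x$ uniformly on compact sets missing $g_1^{-1}b$. Note that $x\in\Int\sigma'$ and $g_1^{-1}b\notin\sigma'$. So, for large $n$, the element $h_n$ maps a small closed disk about $x$ into its interior, and is therefore loxodromic. Also, the subarcs $h_n\sigma'=g_n^{-1}\sigma$ of $\alpha$ converge to $x$. Thus $h_n\sigma'\subset\sigma'$ for large $n$, and $h_n$ fixes a point of $\sigma'$.

If $x\in Z^*$, put $\tau'=g_1^{-1}\tau\subset\ell$. This arc contains $y$ and misses $x$, so $g_n\tau'\to b$. For large $n$, the subarc $g_n\tau'$ of the line $g_n\ell$ meets $\tau$ and misses the endpoints of $\tau$. Hence $g_n\tau'\subset\tau$, that is, $h_n^{-1}\tau'\subset\tau'$. So $h_n$ also fixes a point of $\tau'$, and $\tau'$ is disjoint from $\sigma'$.
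\end{proof}

Since $\Pi$ is countable, every nondegenerate arc of $Z$ contains a loxodromic fixed point. This identifies the minimal subtree.

\begin{cor}[Minimality and hard ends]\label{Cor:cutPoints}
The minimal subtree $Z_0$ of an invariant tree $Z$ is the set of cut points of $Z$. In particular, $Z$ is minimal if and only if it has no hard ends.
\end{cor}

\begin{proof}
We use the notation of Lemma~\ref{Lem:minimal}. Suppose that $x\notin Z_0$ is a cut point of $Z$. Then $Z_1$ meets at most one branch at $x$. So some branch $B$ at $x$ misses $Z_1$, and projects to a single point $c\in Z_1$. Any element that fixes a point of $B$ also fixes $c$. By (K1), at most two points of $\Sph$ are fixed by nontrivial elements of $\Stab(c)$. But $B$ contains infinitely many loxodromic fixed points, a contradiction.
\end{proof}

\subsection{Loxodromic fixed points}

\begin{prop}[Duality]\label{Prop:duality}
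Let $Z$ be minimal, and let $g\in G$ be loxodromic. Then $r(g)\in Z$ if and only if $a(g)\in Z^*$.
\end{prop}

\begin{proof}
Write $p=r(g)$ and $q=a(g)$. Suppose that $p\in Z$, and let $B$ be a branch at $p$. The branch $g^nB$ has $p$ in its closure, and contains points converging to $q$ as $n\to\infty$. So its diameter exceeds $d(p,q)/2$ for large $n$. By Corollary~\ref{Cor:pieces}(1), a positive power of $g$ preserves $B$.

Choose distinct branches $B,B'$ at $p$, a positive power $h$ of $g$ preserving both, and points $u\in B$ and $v\in B'$. The sets $[u,hu]$ and $[v,hv]$ are compact and miss $p$, so their images under $h^n$ converge to $q$. Lemma~\ref{Lem:forming} gives a loop at $q$.

Conversely, let $\ell$ be a loop at $q$, and let $y\in\ell$. Then $g^{-n}y\to p$. The line $g^{-n}\ell$ is again a loop at $q$, so it has a subarc through $g^{-n}y$ with both endpoints within $1/n$ of $q$. Lemma~\ref{Lem:overlap} gives $p\in Z$.
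\end{proof}

\subsection{Parabolic fixed points}

\begin{prop}[Cusps lie on both sides]\label{Prop:cusps}
Every invariant tree $Z$ satisfies $\Pi\subset Z\cap Z^*$.
\end{prop}

\begin{proof}
Let $c\in\Pi$. In $c$-coordinates, $\Stab(c)$ is a lattice of translations of $\CC$, with generators $s,t$.

Suppose that $c\notin Z$, and fix $x\in Z$. The subtrees $Y_s=\bigcup_{n\in\ZZ}s^n[x,sx]$ and $Y_t=\bigcup_{n\in\ZZ}t^n[x,tx]$ lie in strips of bounded width in the directions of $s$ and $t$. For large $m$, the subtrees $Y_s$, $Y_t$, $t^mY_s$, $s^mY_t$ contradict (Q). So $c\in Z$.

Let $B$ be a branch at $c$. It is unbounded in $\CC$, so infinitely many elements of $\Stab(c)$ translate it to meet a fixed compact subset of $\CC$. By Corollary~\ref{Cor:pieces}(1), two of these translates coincide. Thus $hB=B$ for some nontrivial $h\in\Stab(c)$.

Fix $y\in B$. For large $m$, the subtrees $Y_\pm=\bigcup_{n\ge m}h^{\pm n}[y,hy]$ of $B$ are disjoint closed subsets of $\CC$. An arc of $B$ joining them has a point $b$ in neither, so they lie in different branches at $b$. Since $h^{\pm n}[y,hy]\to c$, Lemma~\ref{Lem:forming} gives a loop at $c$.
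\end{proof}

\begin{rmk}\label{Rmk:cusps}
A nonempty invariant path-connected set $Z$ containing no Jordan curve is an invariant tree in the subspace topology. It satisfies $Z\cap Z^*=\varnothing$, since a loop at a point of $Z$ would give a Jordan curve in $Z$. By Proposition~\ref{Prop:cusps}, such a set can exist only when $M$ is closed. This is why the trees in Corollary~\ref{Cor:pairs} are allowed to meet along $\Pi$.
\end{rmk}

\section{The Dual of an Invariant Tree}\label{Sec:dual}

\subsection{Path-connectedness}
In this subsection $Z$ is minimal. For $x\in Z$, let $L_x\subset Z^*$ be the set of points $w$ such that some loop at $w$ passes through $x$.

\begin{lem}\label{Lem:leaf}
If there are exactly two branches $B,B'$ at $x$, then $L_x$ is path-connected.
\end{lem}

\begin{proof}
Put $P=\overline B$, $Q=\overline{B'}$ and $L=P\cap Q$. Since $Z$ is dense, $P\cup Q=\Sph$.

We first show that $L_x=L\setminus\{x\}$. One inclusion is clear. For the other, let $w\in L\setminus\{x\}$. Applying Corollary~\ref{Cor:pieces}(2) repeatedly, we find nested subtrees $Y_n\subset B$ whose closures contain $w$ and whose diameters tend to zero. Any points $u_n\in Y_n$ satisfy $[u_n,u_{n+1}]\to w$. The same holds in $B'$, so $w\in L_x$ by Lemma~\ref{Lem:forming}.

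The sets $P\setminus\{x\}$ and $Q\setminus\{x\}$ are connected and form a closed cover of the plane $\Sph\setminus\{x\}$. By Lemma~\ref{Lem:unicoherent}, $L_x$ is connected.

Next let $w\in L$, and let $\Omega$ be a small closed disk centered at $w$. By Corollary~\ref{Cor:pieces}(2), $P$ is a finite union of continua so small that those containing $w$ lie in $\Omega$. So the component of $w$ in $P\cap\Omega$ is a neighborhood of $w$ in $P$. The same is true of $Q$. By Lemma~\ref{Lem:unicoherent}, the component of $w$ in $L\cap\Omega$ is a neighborhood of $w$ in $L$. As this holds for all $w$ and $\Omega$, the compact set $L$ is locally connected.

Thus $L_x$ is a connected, locally connected, locally compact metric space. Every such space is path-connected \cite[\S50]{Kur68}.
\end{proof}

\begin{prop}[The dual is path-connected]\label{Prop:connected}
If $Z$ is minimal, then $Z^*$ is nonempty and path-connected.
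\end{prop}

\begin{proof}
Proposition~\ref{Prop:loops} shows that $Z^*\ne\varnothing$. Define the \emph{label} of a loop at $w$ to be the path component of $w$ in $Z^*$. We must show that all loops have the same label.

With $X$ as in Section~\ref{Sec:loops}, the set $GX$ is an invariant subtree, so it equals $Z$. Hence $Z$ is a countable increasing union of finite trees, and only countably many of its points have more than two branches. By Lemma~\ref{Lem:leaf}, two loops that share a nondegenerate arc have the same label.

Fix $b\in Z$. By Proposition~\ref{Prop:loops}, each branch at $b$ is met by a loop through $b$. Any two such loops share an arc, so the branch receives a well-defined label. The two branches met by a loop through $b$ have the same label. Applying Proposition~\ref{Prop:loops} to the union of the branches with a given label, we see that all branches at $b$ have the same label. Call it the label of $b$.

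All points of a loop carry the label of that loop. Every arc starting at $b$ has an initial arc contained in a loop through $b$. So the label is locally constant along each arc of $Z$, and hence constant on $Z$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm:duality}]
By Corollary~\ref{Cor:cutPoints}, $Z$ is minimal. The first assertions are Propositions~\ref{Prop:connected}, \ref{Prop:cusps} and \ref{Prop:duality}.

Clearly (1) implies (2). If (3) fails, there is a point $x\in(Z\cap Z^*)\setminus\Pi$. It is interior to an arc of $Z$, so (2) fails by Proposition~\ref{Prop:closing}.

Finally, assume (3), and let $g$ be loxodromic. Apply Proposition~\ref{Prop:duality} to $g$ and $g^{-1}$. If one fixed point of $g$ lies in one of the sets $Z,Z^*$, then the other fixed point lies in the other set. Neither fixed point lies in both sets, since neither is parabolic. This gives (1).
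\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:oneTree}]
By Remark~\ref{Rmk:cusps}, $Z$ is an invariant tree disjoint from $Z^*$. Let $Z^+$ be the set of cut points of $Z$, and let $Z^-=Z^*$. Every line of $Z$ lies in $Z^+$, so $Z^-$ is also the dual of $Z^+$. By Corollary~\ref{Cor:cutPoints}, $Z^+$ is the smallest nonempty invariant path-connected subset of $Z$. By Theorem~\ref{Thm:duality}, $Z^\pm$ is a zipper that satisfies the dichotomy.

Let $W$ be any nonempty connected invariant set disjoint from $Z^+$, and let $\ell\subset Z^+$ be a loop at $w$. Since $W$ is dense and connected, it meets the Jordan curve $\ell\cup\{w\}$, so $w\in W$. Thus $Z^-\subset W$. It follows that $Z^\pm$ is minimal, and that it is the only minimal zipper whose first half lies in $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:pairs}]
We claim that $(Z^+)^*\subset Z^-$. Let $\ell\subset Z^+$ be a loop at $w$, and suppose that $w\notin Z^-$. Since $Z^-$ is dense, it has an arc $\beta$ whose endpoints are separated by the Jordan curve $\gamma=\ell\cup\{w\}$. Choose an arc $\alpha\subset\ell$ such that the closure of $\gamma\setminus\alpha$ misses $\beta$.

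Let $\alpha',\beta'$ be paths sufficiently close to $\alpha,\beta$. Using $\gamma\setminus\alpha$ and two short segments, extend $\alpha'$ to a closed path $\gamma'$ close to $\gamma$. Then $\gamma'$ is essential in the complement of the two endpoints of $\beta'$, so it meets $\beta'$. The intersection must lie on $\alpha'$. Hence $\alpha$ and $\beta$ cross, a contradiction.

By the claim and Theorem~\ref{Thm:duality}, $r(g)\in Z^+$ implies $a(g)\in Z^-$. Exchanging the trees and replacing $g$ by $g^{-1}$ gives the converse. If $Z^+\cap Z^-\subset\Pi$, no fixed point of $g$ lies in both trees, and the dichotomy follows.
\end{proof}

\begin{rmk}[Scope]
Hard ends must be discarded in the dichotomy. Suppose $g\ne1$ acts freely on a minimal zipper $Z^\pm$. The forward iterates of an arc $[x,gx]\subset Z^+$ form a path converging to $a(g)$. So adding the orbit of $a(g)$ to $Z^+$ gives a zipper in which $g$ fixes a point of only one half.

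Our arguments use both the injectivity of the tree and the finiteness of the volume. They do not treat the general P-zippers of \cite{CL26a,CL26b}, and they do not construct a flow when $Z\cap Z^*\neq\varnothing$.
\end{rmk}

\appendix
\section{Two Standard Lemmas}\label{App:standard}

\begin{proof}[Proof of Lemma~\ref{Lem:interface}]
Let $H\subset\HH^3$ be the complement of the horoballs in (K3). Choose $C$ so that every point of $H$ is within hyperbolic distance $C$ of $Go$. Let $\Sigma$ be the set of elements that move $o$ by at most $2C+1$.

Work in the ball model, and let $g,g'\in G$. The geodesic from $go$ to $g'o$ has Euclidean diameter $\delta=|go-g'o|$. Replace each of its passages through a horoball by a Euclidean semicircle on the horosphere, with the same endpoints and avoiding the point at infinity. This gives a path in $H$ of Euclidean diameter at most $3\delta$. Following it, we obtain a sequence $g=k_0,\dots,k_m=g'$ with $k_i^{-1}k_{i+1}\in\Sigma$, such that each $k_io$ is within hyperbolic distance $C$ of the path. In particular, $\Sigma$ generates $G$.

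If $g\in A$ and $g'\notin A$, then some $k_i$ lies in $\partial A$. If $g$ and $g'$ both tend to $w\in\Sph$, then so does this $k_i$. Hence
\[
\Lambda(A)\cap\Lambda(G\setminus A)\subset\Lambda(\partial A).
\]
The closed sets $\Lambda(A)$ and $\Lambda(G\setminus A)$ cover $\Sph$, so a connected set meeting both meets their intersection.
\end{proof}

\begin{lem}[Unicoherence]\label{Lem:unicoherent}
Let $\Omega$ be a plane or a closed disk, covered by closed subsets $P$ and $Q$. Suppose that $w_0,w_1\in P\cap Q$ lie in the same component of $P$ and in the same component of $Q$. Then there is no partition of $P\cap Q$ into closed sets $L_0\ni w_0$ and $L_1\ni w_1$. In particular, if $\Omega$ is a closed disk, then $w_0$ and $w_1$ lie in the same component of $P\cap Q$.
\end{lem}

\begin{proof}
Given such a partition, choose a continuous $f\colon\Omega\to[0,1]$ equal to $j$ on $L_j$. The map equal to $e^{i\pi f}$ on $P$ and to $e^{-i\pi f}$ on $Q$ is continuous, so it equals $e^{i\pi\varphi}$ for a continuous $\varphi\colon\Omega\to\RR$. Then $\varphi-f$ is integer-valued on $P$, and $\varphi+f$ is integer-valued on $Q$. Each therefore takes the same value at $w_0$ and $w_1$. This gives $f(w_0)=f(w_1)$, a contradiction. The last assertion holds because components and quasicomponents coincide in a compact Hausdorff space.
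\end{proof}

\end{document}
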